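\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fN}{\mathfrak N}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}[Lemma]{Proposition}
\newtheorem{cor}[Lemma]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{rem}[Lemma]{Remark}

\begin{document}

\title[The Selmer formula for the $p$-rank]{On the Selmer formula for the $p$-rank of the class group of $\QQ(\zeta_p,N^{1/p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

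\begin{abstract}
Let $p$ and $N$ be odd primes with $p\mid N-1$.
Asarhasa, Gambheera, Kundu, Nunez Lon-wo and Sheth expressed the $p$-rank of the class group of $\QQ(\zeta_p,N^{1/p})$ as a sum of dimensions of Selmer groups.
We give a short proof using Frobenius reciprocity and the inflation-restriction sequence.
Their formula for regular $p$ is proved exactly as stated.
Their formula for arbitrary $p$ needs a local condition at $N$: we prove it with this condition, and show that without it the formula fails for $p=3$, $N=271$.
We also recover their description of the Galois module structure and their explicit bounds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsubsection*{\textsc{Background and motivation}}
Throughout, $p$ and $N$ are odd primes with $N\equiv 1\pmod p$, and
\[
K=\QQ(\zeta_p),\qquad F=\QQ(N^{1/p}),\qquad L=\QQ(\zeta_p,N^{1/p}).
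\]
The $p$-rank of a finite abelian group $X$ is $\rk_p(X)=\dim (X\otimes\Fp)$; all dimensions are over $\Fp$.
F.~Calegari--M.~Emerton \cite{CE} found a power residue condition modulo $N$ which forces $\rk_p(\Cl(F))\geq 2$.
Their theorem was revisited by E.~Lecouturier \cite{Lec} using class field theory, and by P.~Wake--C.~Wang-Erickson \cite{WWE} using cup products.
K.~Schaefer--E.~Stubley \cite{SS} then identified $\rk_p(\Cl(F))$ with the dimension of a Selmer group.

The main theorem of U.~Asarhasa, R.~Gambheera, D.~Kundu, E.~Nunez Lon-wo and A.~Sheth \cite[Theorem~4.15]{AGKNS} is a formula of this kind for $L$.
Their proof counts the unramified extensions of $L$ with a given Galois module structure in two ways.
The first count uses matrix representations and their centralizers.
The second splits $\Cl(L)\otimes\Fp$ into indecomposable modules and enumerates submodules of the dual.
A further case-by-case study of ramification gives a refinement for regular $p$.
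We know of no other proof.
The purpose of this article is to obtain both formulas directly, without counting extensions or classifying modules.

\subsubsection*{\textsc{Our results and proof techniques}}
Put $\cG=\Gal(L/\QQ)$, $G=\Gal(L/K)$ and $\Delta=\Gal(L/F)$, so that $\cG=G\rtimes\Delta$.
Define $\chi\colon\cG\to\Fp^\times$ and $b\colon\cG\to\Fp$ by
\[
g(\zeta_p)=\zeta_p^{\chi(g)},\qquad g(N^{1/p})=\zeta_p^{b(g)}N^{1/p}.
\]
Let $\cG$ act on $\Fp(j)$ by $\chi^j$ and on $V=\Fp^2$ by $\left(\begin{smallmatrix}\chi&b\\0&1\end{smallmatrix}\right)$.
For $0\le i\le p-1$ set
\[
A^{i,j}=\Sym^i(V)\otimes\Fp(j).
\]
The index $j$ is always read modulo $p-1$.

Let $A$ be a finite $\Fp[\cG]$-module.
A class in $H^1(G_\QQ,A)$ restricts to a $G_\QQ$-equivariant homomorphism $G_L\to A$.
We consider two Selmer groups:
\begin{align*}
H^1_{\Lambda}(G_\QQ,A)&=\{x\in H^1(G_\QQ,A) : x|_{G_L}\text{ is unramified outside }N\},\\
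H^1_{\Lambda'}(G_\QQ,A)&=\{x\in H^1(G_\QQ,A) : x|_{G_L}\text{ is unramified everywhere}\}.
\end{align*}
Since $L/\QQ$ is unramified at the primes $\ell\nmid pN$, the first is the group of \cite[Definition~4.4]{AGKNS}.
The second imposes at $N$ the condition that the first imposes at $p$.
Let $\varepsilon_{ij}=1$ if $j\equiv1$ and $i\le p-2$, and let $\varepsilon_{ij}=0$ otherwise.
Set
\[
r_{ij}=\dim H^1_{\Lambda}(G_\QQ,A^{i,j})-\varepsilon_{ij},\qquad
r'_{ij}=\dim H^1_{\Lambda'}(G_\QQ,A^{i,j})-\varepsilon_{ij}.
\]
The $r_{ij}$ are the numbers defined in \cite[Corollary~4.12]{AGKNS}.

\subsubsection*{\underline{\emph{The exact formula}}}
Write $C=\Cl(L)\otimes\Fp$.
Let $\sigma$ be the generator of $G$ with $b(\sigma)=1$, and put $D=\sigma-1$.
The idea is to compute each Selmer dimension separately, as the dimension of an eigenspace in a quotient of $C$.
The rank formulas then say that a $\Delta$-module is the sum of its eigenspaces.

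\begin{lthm}\label{thm:A}
For $0\le i\le p-1$ and all $j$, the number $r'_{ij}$ is the multiplicity of $\chi^{i+j}$ in the $\Delta$-module $C/D^{i+1}C$.
If $i\le p-2$, then $r_{ij}=r'_{ij}$.
Moreover, the following hold.
\begin{enumerate}[\textup{(}i\textup{)}]
\item For every odd prime $p$,
\[
\rk_p(\Cl(L))=\sum_{j=0}^{p-2}r'_{p-1,j}.
\]
\item If $p$ is regular, then
\[
\rk_p(\Cl(L))=\sum_{j=0}^{p-2}r_{p-2,j}.
\]
\end{enumerate}
\end{lthm}

Part (ii) is the second assertion of \cite[Theorem~4.15]{AGKNS}.
The first assertion there is part (i) with $r_{p-1,j}$ in place of $r'_{p-1,j}$.
In that form it is false, because the sum computes a different rank.

\begin{lthm}\label{thm:B}
Let $\Cl_\fN(L)$ be the ray class group of $L$ modulo $\fN=N^{1/p}\cO_L$.
Then
\[
\sum_{j=0}^{p-2}r_{p-1,j}=\rk_p(\Cl_\fN(L)).
\]
For $p=3$ and $N=271$, this is strictly larger than $\rk_p(\Cl(L))$.
\end{lthm}

The argument of \cite{AGKNS} needs $\Lambda$-classes to become unramified at $N$ over $L$, and deduces this from \cite[Proposition~2.2.2]{SS}, which covers only $i\le p-2$.
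Thus $\Lambda'$ is the condition that their argument actually uses.

\subsubsection*{\underline{\emph{Explicit upper and lower bounds}}}
Theorem~\ref{thm:A} also shortens the route to the bounds in \cite[Theorems~4.27 and~4.35, Corollary~4.39]{AGKNS}.
Let $H^1_\Sigma(G_\QQ,\Fp(j))$ consist of the classes which are unramified outside $pN$ and vanish over both $\QQ_p$ and $\QQ_N(N^{1/p})$.
Write $h_\Sigma(j)$ for its dimension.
Fix $f\in\mathbb F_N^\times$ of order $p$ and put
\[
\mathcal M_k=\prod_{a=1}^{p-1}(1-f^a)^{a^k},\qquad
\alpha=\sum_{\substack{2\le j\le p-3\\ j\text{ even}}}\dim H^1_\Lambda(G_\QQ,\Fp(j)).
\]

\begin{lthm}\label{thm:C}
Suppose that $p$ is regular.
Then $\alpha$ is the number of even $j$ with $2\le j\le p-3$ for which $\mathcal M_{p-1-j}\in(\mathbb F_N^\times)^p$, and
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\frac{p-1}{2}+\alpha\le\rk_p(\Cl(L))\le(p-1)\left(\frac{p-1}{2}+\alpha\right)$;
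\item $\rk_p(\Cl(L))\le\frac{3p-5}{2}+\alpha+(p-2)\sum_{j=2}^{p-2}h_\Sigma(j)$;
\item $\rk_p(\Cl(L))\ge\frac{p-1}{2}+\alpha+h_\Sigma(-1)$ if $p\ge5$.
\end{enumerate}
\end{lthm}

The results of \cite{AGKNS} on the distribution of $3$-ranks are independent of the Selmer formula, and we do not treat them.

\subsubsection*{\underline{\emph{Relation to earlier work}}}
The study of the $\Delta$-eigenspaces in the filtration $D^iC$ goes back to J.-F.~Jaulent \cite{Jau} and K.~Iimura \cite{Iim}; see also \cite{Lec, Sch} and the account in \cite[\S2.3]{Gra}.
In that literature it is standard that the norm element of $G$ kills $C$ when $p$ is regular.
Schaefer--Stubley already observed that their filtration of the Selmer group attached to $F$ is dual to Iimura's.
The first assertion of Theorem~\ref{thm:A} can be viewed as an extension of their observation to all eigenspaces.
Our use of inertia at $N$ in Proposition~\ref{prop:infres} is a form of the splitting lemma of \cite[Lemma~3.1.3]{SS} and \cite[Lemma~4.8]{AGKNS}.
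Other cohomological descriptions of augmentation filtrations appear in \cite{Sha, LLSWW}.
None of these works is assumed in the proof of Theorem~\ref{thm:A}, which uses only basic group cohomology, the structure of tame inertia, and the Artin isomorphism for the Hilbert class field.

\subsubsection*{\textsc{Organization}}
Section~\ref{sec:prelim} contains two elementary lemmas, and Section~\ref{sec:formula} completes the proof of Theorem~\ref{thm:A}.
The remaining sections are not needed for it.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:N}, the module structure of $C$ is determined in Section~\ref{sec:structure}, and Theorem~\ref{thm:C} is proved in Section~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

In $\Fp[G]$ we have
\[
D^p=0,\qquad D^{p-1}=1+\sigma+\dots+\sigma^{p-1}.
\]
Let $M$ be a finite $\Fp[\cG]$-module.
Since $D$ generates the augmentation ideal of $\Fp[G]$, each $D^iM$ is a $\cG$-submodule.
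As a $\Delta$-module, $M$ is a direct sum of characters $\chi^k$.
Finally, $G$ is the Sylow $p$-subgroup of $\cG$, so restriction $H^n(\cG,M)\to H^n(G,M)$ is injective.

We realize $A^{i,j}$ as a space of polynomials.
Let $P_k$ be the space of functions $u\colon\Fp\to\Fp$, viewed as polynomials in $t$ of degree less than $p$, with the action
\[
(gu)(t)=\chi(g)^k\,u\!\left(\frac{t+b(g)}{\chi(g)}\right).
\]
The standard basis of $V$ satisfies $ge_0=\chi(g)e_0$ and $ge_1=b(g)e_0+e_1$.
Hence $e_0^{i-a}e_1^a\mapsto t^a$ identifies $A^{i,j}$ with the polynomials of degree at most $i$ in $P_{i+j}$.
The group $\Delta$ acts on $t^a\in P_k$ by $\chi^{k-a}$.
The operator $D$ is the difference operator $u(t)\mapsto u(t+1)-u(t)$, which lowers the degree of a nonconstant element by exactly one.
Therefore
\begin{equation}\label{eq:kernel}
A^{i,j}=\ker\left(D^{i+1}\colon P_{i+j}\to P_{i+j}\right).
\end{equation}

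\begin{Lemma}\label{lem:modules}
Let $0\le i\le p-1$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item For every finite $\Fp[\cG]$-module $M$, the dimension of $\Hom_\cG(M,A^{i,j})$ is the multiplicity of $\chi^{i+j}$ in $M/D^{i+1}M$.
\item We have $H^n(\cG,P_k)=0$ for all $k$ and all $n\ge1$, and $\dim H^1(\cG,A^{i,j})=\varepsilon_{ij}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $P=P_{i+j}$ and $A=A^{i,j}$.

(i) There is a Frobenius reciprocity isomorphism
\[
\Hom_\cG(M,P)\cong\Hom_\Delta(M,\Fp(i+j)),\qquad \phi\longleftrightarrow\lambda,
\]
given by $\lambda(m)=\phi(m)(0)$ and $\phi(m)(t)=\lambda(\sigma^tm)$.
The second formula defines a $\cG$-map because $\sigma^t\delta=\delta\sigma^{t/\chi(\delta)}$ for $\delta\in\Delta$.
By \eqref{eq:kernel}, $\phi$ takes values in $A$ if and only if it kills $D^{i+1}M$, and this holds if and only if $\lambda$ kills $D^{i+1}M$.

(ii) As a $G$-module, $P_k$ is the regular representation.
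This gives the first statement, and with it the case $i=p-1$ of the second.
Let $i\le p-2$.
The elements of $P^\cG$ are constants and so lie in $A$.
The long exact sequence therefore gives $H^1(\cG,A)\cong(P/A)^\cG$.
Now $(P/A)^G$ is the line spanned by $t^{i+1}$, on which $\Delta$ acts by $\chi^{j-1}$.
\end{proof}

The prime $N$ splits completely in $K$ and is totally ramified in $F$, so its inertia group in $\cG$ is $G$.

\begin{Lemma}\label{lem:tame}
If $i\le p-2$, then $H^1_\Lambda(G_\QQ,A^{i,j})=H^1_{\Lambda'}(G_\QQ,A^{i,j})$.
\end{Lemma}

\begin{proof}
Let $x\colon G_\QQ\to A^{i,j}$ be a cocycle and let $I\subseteq G_\QQ$ be an inertia group at $N$.
We show that the homomorphism $x|_{I\cap G_L}$ is zero.
The wild inertia group $W$ is pro-$N$, so it lies in $G_L$ and is killed by $x$.
The quotient $I/W$ is topologically generated by one element $\tau\in I$.
Then $\tau$ maps to a generator of $G$, and $\tau^p$ topologically generates $(I\cap G_L)/W$.
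By the cocycle relation and \eqref{eq:kernel},
\[
x(\tau^p)=(1+\tau+\dots+\tau^{p-1})\,x(\tau)=D^{p-1}x(\tau)=0.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$p$-rank of the class group of $L$}{p-rank of the class group of L} via inflation-restriction}

\subsection{The exact formula}\label{sec:formula}

The following proposition links the Selmer groups to the class group.

\begin{prop}\label{prop:infres}
For every finite $\Fp[\cG]$-module $A$ there is an exact sequence, functorial in $A$,
\[
0\longrightarrow H^1(\cG,A)\longrightarrow H^1_{\Lambda'}(G_\QQ,A)\longrightarrow\Hom_\cG(C,A)\longrightarrow0.
\]
\end{prop}

\begin{proof}
Let $H$ be the Hilbert class field of $L$ and let $\Gamma=\Gal(H/\QQ)$.
A homomorphism $G_L\to A$ is unramified everywhere exactly when it kills $G_H$.
Hence $H^1_{\Lambda'}(G_\QQ,A)=H^1(\Gamma,A)$.
The Artin isomorphism $\Cl(L)\cong\Gal(H/L)$ is $\cG$-equivariant, so the inflation-restriction sequence for $\Gamma\to\cG$ reads
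\[
0\to H^1(\cG,A)\to H^1(\Gamma,A)\to\Hom_\cG(C,A)\to H^2(\cG,A)\to H^2(\Gamma,A).
\]
It remains to see that the last arrow is injective.
Let $T\subseteq\Gamma$ be an inertia group at $N$.
Since $H/L$ is unramified, $T$ maps isomorphically onto $G$.
The composite
\[
H^2(\cG,A)\longrightarrow H^2(\Gamma,A)\longrightarrow H^2(T,A)\cong H^2(G,A)
\]
is then restriction to the Sylow $p$-subgroup, which is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:infres} and Lemma~\ref{lem:modules}(ii) give
\begin{equation}\label{eq:hom}
r'_{ij}=\dim\Hom_\cG(C,A^{i,j}).
\end{equation}
By Lemma~\ref{lem:modules}(i), this is the multiplicity of $\chi^{i+j}$ in $C/D^{i+1}C$.
By Lemma~\ref{lem:tame}, it equals $r_{ij}$ when $i\le p-2$.
Summing over $j$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j=0}^{p-2}r'_{ij}=\dim C/D^{i+1}C.
\end{equation}
Since $D^p=0$, the case $i=p-1$ is assertion (i).

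The element $1+\sigma+\dots+\sigma^{p-1}$ acts on $\Cl(L)$ as the norm to $K$ followed by extension of ideals.
So $D^{p-1}\colon C\to C$ factors through $\Cl(K)\otimes\Fp$, which is zero when $p$ is regular.
The case $i=p-2$ of \eqref{eq:sum} is then assertion (ii).
\end{proof}

\begin{rem}
The norm $\Cl(L)\to\Cl(K)$ is surjective, because $L/K$ is totally ramified above $N$.
Thus $D^{p-1}C$ is the image of $\Cl(K)$ in $C$, and \eqref{eq:sum} yields a formula for every odd $p$ in terms of the original condition $\Lambda$:
\[
\rk_p(\Cl(L))=\sum_{j=0}^{p-2}r_{p-2,j}+\dim\operatorname{Image}\left(\Cl(K)\to C\right).
\]
\end{rem}

\subsection{\texorpdfstring{The local condition at $N$}{The local condition at N}}\label{sec:N}

We now show that Lemma~\ref{lem:tame} does not extend to $i=p-1$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $A^{p-1,j}=P_j$.
By Lemma~\ref{lem:modules}(ii) and inflation-restriction, $H^1(G_\QQ,P_j)$ is the group of all continuous equivariant homomorphisms $G_L\to P_j$.
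Such a homomorphism is at most tamely ramified above $N$, and $\fN$ is the product of the primes of $L$ above $N$.
Class field theory therefore gives
\[
H^1_\Lambda(G_\QQ,A^{p-1,j})\cong\Hom_\cG(\Cl_\fN(L)\otimes\Fp,A^{p-1,j}).
\]
The formula follows from Lemma~\ref{lem:modules}(i) on summing over $j$.

Now let $p=3$ and $N=271=10^3-9^3$.
Put $\theta=N^{1/3}$ and $\beta=1+9/\theta$.
\medskip

\emph{Claim:} $L(\beta^{1/3})/L$ is ramified exactly at the primes above $N$.
\medskip

\emph{Justification:}
We have
\[
(9+\theta)(9+\zeta_3\theta)(9+\zeta_3^2\theta)=10^3.
\]
A prime of $L$ dividing two of these factors would divide both $10$ and $(1-\zeta_3)\theta$, which is impossible.
So $(9+\theta)=\mathfrak a^3$ for an ideal $\mathfrak a$ of $\cO_L$, and $(\beta)=\mathfrak a^3\fN^{-1}$.
By Kummer theory, the extension is ramified at the primes above $N$ and unramified outside $3N$.
In the completion of $L$ at a prime above $3$, the element $1/\theta$ is integral.
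Hensel's lemma gives a solution of $z+3z^2+3z^3=1/\theta$ there, and then $\beta=(1+3z)^3$.
So the primes above $3$ split, which proves the claim.
\medskip

By the claim, $\Cl_\fN(L)$ has a character of order $3$ which does not factor through its quotient $\Cl(L)$.
Hence $\rk_3(\Cl_\fN(L))>\rk_3(\Cl(L))$.
\end{proof}

\subsection{Unramified extensions and the Galois module structure}\label{sec:structure}

The count of extensions on which the proof in \cite{AGKNS} rests is now a corollary.
An \emph{$A^{i,j}$ extension} of $L$ is an abelian extension of $L$, Galois over $\QQ$, whose group over $L$ is isomorphic to $A^{i,j}$ as a $\cG$-module.
We set $A^{-1,j}=0$, $r'_{-1,j}=0$ and $r'_{p,j}=r'_{p-1,j+1}$.
With these conventions the first assertion of Theorem~\ref{thm:A} holds for $-1\le i\le p$.

\begin{cor}[cf.\ {\cite[Theorem~4.10 and Corollary~4.12]{AGKNS}}]
The field $L$ has exactly
\[
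\frac{p^{r'_{ij}}-p^{r'_{i-1,j+1}}}{a_i}
\]
unramified $A^{i,j}$ extensions, where $a_i=p-1$ for $i\le p-2$ and $a_{p-1}=p(p-1)$.
If $i\le p-2$ and $j\not\equiv1$, they correspond bijectively to the lines in $H^1_\Lambda(G_\QQ,A^{i,j})$ not contained in the image of $H^1_\Lambda(G_\QQ,A^{i-1,j+1})$.
\end{cor}

\begin{proof}
These extensions correspond to the $\cG$-surjections $C\to A^{i,j}$, up to the free action of $\Aut_\cG(A^{i,j})$.
Any polynomial of degree $i$ generates $A^{i,j}$ under $D$.
So a $\cG$-map to $A^{i,j}$ is surjective unless it lands in $A^{i-1,j+1}$.
Lemma~\ref{lem:modules}(i) thus counts the surjections from any module $M$.
Taking $M=C$ gives the numerator, and taking $M=A^{i,j}$ gives $|\Aut_\cG(A^{i,j})|=a_i$.
In particular all automorphisms are scalars when $i\le p-2$.
The last statement now follows from Proposition~\ref{prop:infres} and Lemmas~\ref{lem:modules}(ii) and~\ref{lem:tame}.
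\end{proof}

Every finite $\Fp[\cG]$-module is a direct sum of modules $A^{i,j}$ \cite[Theorem~3.1.6]{SS}.
We need this only to formulate the next statement.

\begin{cor}[cf.\ {\cite[Corollary~4.24]{AGKNS}}]
Write $C\cong\bigoplus_{i,j}(A^{i,j})^{m_{ij}}$.
Then
\[
m_{ij}=r'_{ij}+r'_{i,j+1}-r'_{i-1,j+1}-r'_{i+1,j}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:A}, $r'_{ij}-r'_{i-1,j+1}$ is the multiplicity of $\chi^{i+j}$ in $D^iC/D^{i+1}C$.
The quotient $D^iA^{a,k}/D^{i+1}A^{a,k}$ is zero if $a<i$.
If $a\geq i$, it is spanned by $t^{a-i}$ and is isomorphic to $\Fp(i+k)$.
Hence $r'_{ij}-r'_{i-1,j+1}=\sum_{a\ge i}m_{aj}$.
Subtract the same identity for $i+1$.
\end{proof}

\subsection{Upper and lower bounds for regular primes}\label{sec:bounds}

In this section $p$ is regular.
The bounds come from the first two layers of the filtration $D^iC$.
We begin with $C/DC$.

\begin{Lemma}\label{lem:genus}
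We have $r_{0,0}=1$, $r_{0,1}=0$, and $r_{0,j}=1$ for odd $j\not\equiv1$.
For even $j$ with $2\le j\le p-3$, we have $r_{0,j}=1$ if $\mathcal M_{p-1-j}\in(\mathbb F_N^\times)^p$, and $r_{0,j}=0$ otherwise.
If $j\not\equiv0,1$, then every class in $H^1_\Lambda(G_\QQ,\Fp(j))$ vanishes over $\QQ_p$.
\end{Lemma}

\begin{proof}
Let $I_p\subseteq G_\QQ$ be an inertia group at $p$.
Its image $T_p$ in $\cG$ surjects onto $\Gal(K/\QQ)$, so either $T_p=\cG$ or $|T_p|=p-1$.
If $x\in H^1_\Lambda(G_\QQ,\Fp(j))$, then $x|_{I_p}$ is inflated from $H^1(T_p,\Fp(j))$.
By Lemma~\ref{lem:modules}(ii), this group is zero if $j\not\equiv1$ and is spanned by $b$ if $j\equiv1$.
So for $j\not\equiv1$, the $\Lambda$-classes are exactly the classes unramified outside $N$.
For $j\not\equiv0$ we have $\Fp(j)^{I_p}=0$, so a class unramified at $p$ vanishes over $\QQ_p$.
This proves the last statement.
\medskip

\underline{Case 1: when $j\equiv0,1$.}
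The Kronecker--Weber theorem gives $r_{0,0}=1$.
If $j\equiv1$, then $x$ is the Kummer class of a rational number.
It is unramified outside $pN$ and agrees with a multiple of $b$ over $\QQ_p$, so the valuations of this number away from $N$ are divisible by $p$.
Hence $H^1_\Lambda(G_\QQ,\Fp(1))=\Fp b$ and $r_{0,1}=0$.
\medskip

\underline{Case 2: when $j\not\equiv0,1$.}
Put $E=\cO_K^\times\otimes\Fp$ and $U=(\cO_K/N)^\times\otimes\Fp$.
Both the degree and the class number of $K$ are prime to $p$.
By restriction to $G_K$ and class field theory, $r_{0,j}$ is therefore the multiplicity of $\chi^j$ in the cokernel of $E\to U$.
Since $N$ splits completely in $K$, each character of $\Delta$ occurs exactly once in $U$.

The index of the cyclotomic units in $\cO_K^\times$ is the class number of the maximal real subfield of $K$ \cite[Corollary~4.13 and Theorem~8.2]{Was}, which is prime to $p$.
So the cyclotomic units generate $E$, and the $\chi^j$-eigenspace of $E$ is spanned, inside $K^\times\otimes\Fp$, by the projection of $1-\zeta_p$.
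For $2\le j\le p-2$ this projection is the inverse of
\[
\eta_j=\prod_{a=1}^{p-1}(1-\zeta_p^a)^{a^{p-1-j}}.
\]
For odd $j\not\equiv1$ the eigenspace is zero, since every unit is a root of unity times a real unit.
For even $j$, the eigenvector $\eta_j$ is trivial in $U$ if and only if it is a $p$-th power modulo one prime above $N$.
Its residue modulo the prime $(N,\zeta_p-f)$ is $\mathcal M_{p-1-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $d_k=\dim D^kC/D^{k+1}C$.
Lemma~\ref{lem:genus} gives the description of $\alpha$, and with \eqref{eq:sum} it gives $d_0=\frac{p-1}{2}+\alpha$.
Since $D$ maps each layer onto the next and $D^{p-1}C=0$, we have $d_1\le d_0$ and
\begin{equation}\label{eq:layers}
d_0+d_1\le\rk_p(\Cl(L))\le d_0+(p-2)d_1.
\end{equation}
This proves (i).

By \eqref{eq:sum}, $d_1=\sum_jc_j$ where $c_j=r_{1,j}-r_{0,j+1}$.
Consider the sequence
\[
0\longrightarrow\Fp(j+1)\longrightarrow A^{1,j}\longrightarrow\Fp(j)\longrightarrow0,
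\]
whose connecting maps are, up to sign, cup product with $b$.
By \eqref{eq:hom}, $c_j$ is the dimension of the image of $\Hom_\cG(C,A^{1,j})$ in $\Hom_\cG(C,\Fp(j))$.
Thus $c_0\le1$ and $c_1=0$.
For $j\not\equiv0,1$, Proposition~\ref{prop:infres} shows that $c_j$ is the dimension of the space of $x\in H^1_\Lambda(G_\QQ,\Fp(j))$ which lift to $H^1_\Lambda(G_\QQ,A^{1,j})$.

Such an $x$ vanishes over $\QQ_p$ by Lemma~\ref{lem:genus}, and it satisfies $b\cup x=0$.
Over $\QQ_N$ the character $\chi$ is trivial, and the cup product on the plane $H^1(G_{\QQ_N},\Fp)$ is alternating and nondegenerate.
So $x$ is a multiple of $b$ over $\QQ_N$; equivalently, it vanishes over $\QQ_N(N^{1/p})$.
Hence $c_j\le h_\Sigma(j)$, and (ii) follows from \eqref{eq:layers}.

For (iii) let $p\ge5$, so that $-1\not\equiv0,1$.
By \eqref{eq:layers} it suffices to lift each $x\in H^1_\Sigma(G_\QQ,\Fp(-1))$ to $H^1_\Lambda(G_\QQ,A^{1,-1})$.
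We follow the cup product method of \cite{WWE}.
At every prime $\ell$ the class $x$ has a local lift $y_\ell$.
We take $y_p=0$ and take $y_\ell$ unramified for $\ell\nmid pN$; at $N$ a lift exists because $b\cup b=0$.
The obstruction $b\cup x\in H^2(G_\QQ,\Fp)$ is therefore locally trivial.
As $H^2(G_\QQ,\Fp)$ injects into $\Br(K)$, the obstruction vanishes by the Hasse principle for the Brauer group.
Let $y$ be a global lift of $x$.
Over $\QQ_\ell$, the class $y-y_\ell$ is the image of a character $\psi_\ell\colon G_{\QQ_\ell}\to\Fp$, and almost all $\psi_\ell$ are unramified.
By class field theory for $\QQ$, some character $\psi\colon G_\QQ\to\Fp$ agrees with every $\psi_\ell$ on inertia.
Subtracting the image of $\psi$ from $y$ gives a lift of $x$ unramified outside $N$, as required.
\end{proof}

\begin{rem}
The hypothesis $p\ge5$ in (iii) is not written in \cite{AGKNS}.
When $p=3$ we have $\Fp(-1)=\Fp(1)$, and $H^1_\Sigma(G_\QQ,\Fp(-1))$ can contain $b$, which cuts out no nontrivial extension of $L$.
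If this class is discounted, as it is in the definition of $r_{0,1}$, then by Lemma~\ref{lem:genus} the bound (iii) for $p=3$ reduces to the lower bound in (i).
\end{rem}

\end{document}
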